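# Limit theorems of optimal full matching estimators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Optimal full matching forms its matched sets by solving one global optimization problem, so each weight in the resulting treatment effect estimator may depend on the whole sample. We prove that this dependence is local. With $d\ge2$ continuous covariates, the units within distance $Rn^{-1/d}$ of a given unit determine its matched set, except with probability $\exp(-R^\kappa)$. From this we derive a central limit theorem for the full matching estimator of the average treatment effect, with a limiting variance given by a distribution-free function of the propensity score. We also show that the bias is $O(n^{-2/d})$ and that this order is attained. Hence the unadjusted estimator, its matched-set standard error and Fisher's randomization test are valid for $d=2,3$, while the estimator can need bias correction for every $d\ge4$.

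## 1 Introduction

Let $W\in\{0,1\}$ be a treatment, $X\in\mathbb R^d$ a vector of covariates, and $Y(0),Y(1)$ the potential outcomes. From $n$ independent copies of $(X,W,Y(W))$ we wish to estimate the average treatment effect (ATE),
$$\tau:=\mathrm E\{Y(1)-Y(0)\}.$$

For nearest neighbor (NN) matching, Abadie and Imbens (2006) proved a central limit theorem (CLT) with a random normalization. Chen and Han (2024) showed that the normalization converges and identified its limit. These arguments use the fact that a unit's nearest neighbors can be found by looking near that unit.

Many studies instead choose all matches together, so as to minimize a total distance. The standard design of this kind that keeps every unit, and so targets the ATE, is optimal full matching (Rosenbaum, 1991; Hansen, 2004; Hansen and Klopfer, 2006). Here a change to one unit can set off a chain of reassignments with no evident bound on its length. It is therefore unclear whether the sizes of the matched sets have a limiting law, whether the variance of the estimator $\hat\tau$ converges, and whether the covariate differences left within sets cancel. The following theorem answers these questions. Precise statements are in Sections 3 and 4.

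**Theorem 1.1** (Main theorem, informal). *Let $d\ge2$, and let $B_n$ be the conditional bias of $\hat\tau$. Under regularity conditions:*

*(i) With probability at least $1-\exp(-R^\kappa)$, no change to the sample farther than $Rn^{-1/d}$ from a given unit can alter its matched set.*

*(ii) $\sqrt n(\hat\tau-B_n-\tau)$ converges in distribution to $\mathcal N(0,\sigma_d^2)$, with $\sigma_d^2$ given in (3.1).*

*(iii) The term $B_n$ may be dropped when $d\le3$, and in general may not be dropped when $d\ge4$.*

### 1.1 Related literature

The theory of NN matching also includes bias correction (Abadie and Imbens, 2011), a diverging number of matches (Lin, Ding and Han, 2023), and second-order bias bounds (Viel, Truquet and Yamane, 2025).

Sampling theory for matching without replacement has concentrated on sets of fixed size and on the effect on the treated. Abadie and Imbens (2012) and Abadie and Spiess (2022) require the average matched distance to be $o_{\mathrm P}(n^{-1/2})$. Sävje (2022) showed that pair matching is generally inconsistent when propensity scores exceed $1/2$. Guo and Rothenhäusler (2023) studied the paired randomization test.

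The closest result is due to Jin (2026). She treats optimal pair matching with squared distances and propensity scores below $1/2$, proving validity for $d\le3$ and giving counterexamples for $d\ge4$. Her proof differentiates the optimal value, which gives access to sums over matched pairs. In full matching the sets have random sizes and the estimator is nonlinear in them, so we need the structure of the optimizer itself. No restriction to propensity scores below $1/2$ is needed. The analyses of full matching that we know of, such as Kang et al. (2016) and Fogarty (2018), take the matched sets as given.

Part (i) is stabilization in the sense of Penrose and Yukich (2001, 2003), and we pass from it to laws of large numbers by their method. For optimal matchings with *independent* weights, Krishnan and Ray (2024) proved locality on $\mathbb Z^d$ without a rate, and Lam and Sen (2025) proved correlation decay on certain sparse graphs. From Krishnan and Ray we take the idea of modifying the data so that an alternating path is forced to end. Euclidean distances cannot be modified one at a time. The main new step is a move of two points that ends the path at a controlled cost in probability.

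### 1.2 Notation and set-up

Write $Y=Y(W)$, and let $\mathcal X$ be the support of $X$. Put
$$e(x)=\mathrm P(W=1\mid X=x),\quad \mu_w(x)=\mathrm E[Y\mid X=x,W=w],\quad \sigma_w^2(x)=\mathrm{Var}(Y\mid X=x,W=w).$$
Let $\tau(x)=\mu_1(x)-\mu_0(x)$ and $\varepsilon_i=Y_i-\mu_{W_i}(X_i)$. We call $W_i$ the *label* of unit $i$. The symbol $|\cdot|$ denotes the Euclidean norm or the size of a finite set, and $B(x,r)$ is a closed ball. Positive constants $c,C$ may change between occurrences. Throughout, $d\ge2$.

## 2 Optimal full matching

A *full matching* partitions the units into sets, each consisting of one unit from one arm and at least one unit from the other. It is *optimal* if it minimizes the sum of $|X_i-X_j|$ over all treated–control pairs that share a set. The optimum is almost surely unique (Lemma 5.1).

Let $S_i$ be the optimal set containing unit $i$, and let $\mathcal J(i)$ be its members with label $1-W_i$. For a matched set $S$, let $D_S$ be its treated mean outcome minus its control mean outcome. The usual estimator is
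$$\hat\tau=\sum_S\frac{|S|}{n}D_S=\frac1n\sum_{i=1}^n(2W_i-1)\{1+K(i)\}Y_i,\qquad K(i):=\frac{|\mathcal J(i)|}{|S_i|-|\mathcal J(i)|}.$$
As for NN matching, direct calculation gives
$$\hat\tau=\frac1n\sum_{i=1}^n\tau(X_i)+\frac1n\sum_{i=1}^n(2W_i-1)\{1+K(i)\}\varepsilon_i+B_n,\tag{2.1}$$
where
$$B_n=\frac1n\sum_{i=1}^n\beta_i,\qquad \beta_i=\frac{2W_i-1}{|\mathcal J(i)|}\sum_{j\in\mathcal J(i)}\{\mu_{1-W_i}(X_i)-\mu_{1-W_i}(X_j)\}.$$
If one arm is empty, we set $S_i=\{i\}$ and $K(i)=\beta_i=\hat\tau=0$. This event has exponentially small probability under the assumptions below.

## 3 Theory

The first four assumptions are those of Abadie and Imbens (2006).

**Assumption 3.1.** The units are independent and identically distributed.

**Assumption 3.2.** $W$ is independent of $(Y(0),Y(1))$ given $X$, and $\eta\le e\le1-\eta$ for some $\eta>0$.

**Assumption 3.3.** $\mathcal X$ is compact and convex, and $X$ has a density $f$ bounded away from zero and infinity on $\mathcal X$.

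**Assumption 3.4.** For $w=0,1$, the functions $\mu_w$ and $\sigma_w^2$ are Lipschitz, $\sigma_w^2$ is positive, and $\mathrm E[Y^4\mid X,W=w]$ is bounded.

The last assumption is used only for the mean of the bias.

**Assumption 3.5.** The functions $f$, $e$, $\nabla\mu_0$ and $\nabla\mu_1$ are Lipschitz on $\mathcal X$.

Define
$$\sigma_d^2:=\mathrm{Var}\{\tau(X)\}+\mathrm E\big[\sigma_1^2(X)\,\gamma(e(X),d)+\sigma_0^2(X)\,\gamma(1-e(X),d)\big].\tag{3.1}$$
The function $\gamma(p,d)$, defined in (4.1), does not depend on the data distribution.

**Theorem 3.1** (Main theorem). *Let Assumptions 3.1–3.4 hold.*

*(i) $\sqrt n(\hat\tau-B_n-\tau)$ converges in distribution to $\mathcal N(0,\sigma_d^2)$, and $\sqrt n(B_n-\mathrm EB_n)\to0$ in probability.*

*(ii) If Assumption 3.5 also holds, then $|\mathrm EB_n|\le Cn^{-2/d}$. Hence, for $d\in\{2,3\}$,*
$$\sqrt n(\hat\tau-\tau)\text{ converges in distribution to }\mathcal N(0,\sigma_d^2).\tag{3.2}$$

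*(iii) For every $d\ge2$, some distribution satisfying Assumptions 3.1–3.5 has $\liminf n^{2/d}\,\mathrm EB_n>0$. For that distribution, (3.2) fails if $d=4$, and $\sqrt n(\hat\tau-\tau)\to\infty$ in probability if $d\ge5$.*

Hahn's (1998) efficiency bound is (3.1) with $1/p$ in place of $\gamma(p,d)$. Theorem 4.2 shows that $\gamma(p,d)>1/p$. Thus $\sigma_d^2$ always exceeds the bound.

We next consider two common methods of inference. The first treats matched sets as clusters and uses
$$\hat V:=\frac1n\sum_S|S|^2(D_S-\hat\tau)^2.$$
The second is Fisher's randomization test based on $|\hat\tau|$. It holds the sets fixed and permutes labels uniformly and independently within them.

**Theorem 3.2.** *Let Assumptions 3.1–3.5 hold, let $d\in\{2,3\}$, and fix $\alpha\in(0,1)$.*

*(i) With $\nu(p,d)\ge2$ defined in (4.1),*
$$\hat V\to\sigma_d^2+\mathrm E\big[\{\nu(e(X),d)-1\}\{\tau(X)-\tau\}^2\big]\quad\text{in probability}.$$
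*Thus $\hat\tau\pm z_{1-\alpha/2}(\hat V/n)^{1/2}$ has limiting coverage at least $1-\alpha$, with equality if and only if $\tau(X)$ is almost surely constant.*

*(ii) If $Y(0)=Y(1)$ almost surely, the rejection probability of the level-$\alpha$ randomization test tends to $\alpha$.*

**Remark 3.1.** Let $\hat B_n$ be $B_n$ with estimates $\hat\mu_w$ in place of $\mu_w$. Suppose that $\hat\mu_w-\mu_w$ has Lipschitz constant $o_{\mathrm P}(n^{1/d-1/2})$. Then Lemma 5.5(i) gives $\hat B_n-B_n=o_{\mathrm P}(n^{-1/2})$, so $\hat\tau-\hat B_n$ satisfies (3.2) for every $d\ge2$.

**Remark 3.2.** A linear change of variables extends the results to any fixed Mahalanobis distance. We do not treat estimated metrics, squared distances or limits on set sizes. The case $d=1$ is excluded because the optimum need not be unique there. We know no closed form for $\gamma(p,d)$.

## 4 Stabilization of optimal matched sets

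In this section distances are rescaled so that there is about one unit per unit volume. The *sample* consists of a labeled point at the origin and $N$ independent, identically distributed labeled points. Let $\rho_w$ be the intensity of the random points with label $w$, so that $\int_U\rho_w$ is their expected number in $U$.

**Assumption 4.1.** There are $\Lambda\ge2$ and a compact convex set $\mathcal D\ni0$ with $\operatorname{diam}(\mathcal D)^d\le\Lambda\operatorname{vol}(\mathcal D)$, such that $\rho_0,\rho_1$ vanish outside $\mathcal D$ and take values in $[\Lambda^{-1},\Lambda]$ on $\mathcal D$.

**Definition 4.1.** An *extension from radius $R$* is a finite labeled subset of $\mathcal D$ that agrees with the sample on $B(0,R)$. The origin is *settled within $R$* if $B(0,R)$ contains both labels and the origin has the same matched set in all optimal full matchings of all such extensions.

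The restriction of the sample to $B(0,R)$ is one extension. So a settled matched set lies in that ball and can be computed from it.

**Theorem 4.1.** *There is $\kappa\in(0,1)$, depending only on $d$, with the following property. Under Assumption 4.1, if $\Lambda^{1/\kappa}\le R\le\operatorname{diam}(\mathcal D)$, then the origin is settled within $R$ with probability at least $1-\exp(-R^\kappa)$.*

To describe the limit, fix $p\in(0,1)$. Let $\Pi_p$ consist of a labeled origin and a unit-rate Poisson process on $\mathbb R^d$. Each Poisson point independently receives the origin's label with probability $p$.

**Theorem 4.2.** *(i) Almost surely, the matched set of the origin in $\Pi_p\cap B(0,R)$ equals a fixed set $S_p$ for all large $R$. All moments of $|S_p|$ are finite.*

*(ii) Let $K_p$ be computed from $S_p$ as $K(i)$ is from $S_i$, and put*
$$\gamma(p,d):=p\,\mathrm E(1+K_p)^2,\qquad \nu(p,d):=p\,\mathrm E|S_p|+(1-p)\,\mathrm E|S_{1-p}|.\tag{4.1}$$
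*Then $\gamma(p,d)>1/p$.*

## 5 Proofs of the main results

### 5.1 Proof of Theorem 4.1

Exempting one point from being matched changes the optimum along a single path. We show that the probability that this path crosses a shell is at most a moderate multiple of the probability that it ends there. Since the path ends only once, it is unlikely to cross many shells. A monotonicity argument then handles all extensions at once.

Let $\mathcal P$ be a finite set of labeled points containing both labels. An *edge* joins two points of opposite labels, and its length is their distance. Given a set $A\subset\mathcal P$ of *exempt* points, an *$A$-cover* is a set of edges meeting every point outside $A$. Let $H(A)$ be the least total length of an $A$-cover. We write $A+v$ for $A\cup\{v\}$.

In an optimal $\emptyset$-cover no edge has two endpoints of degree at least two, so the components are stars. Hence optimal $\emptyset$-covers are exactly optimal full matchings. Call $\mathcal P$ *generic* if distinct edge sets have distinct total lengths. The optimal $A$-cover is then unique, and we denote it by $F(A)$.

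A *potential* is a function $u:\mathcal P\to[0,\infty)$ with $u_v+u_w\le|v-w|$ for every edge $vw$. An edge is *tight* if equality holds. The potential *certifies* an $A$-cover $F$ if all edges of $F$ are tight and
$$u_v=0\quad\text{whenever}\quad\deg_F(v)>1\{v\notin A\}.$$

The following four lemmas are proved in Section 6.

**Lemma 5.1.** *(i) The sample is almost surely generic. (ii) $H(A)=\max_u\sum_{v\notin A}u_v$, the maximum being over potentials. An $A$-cover is optimal if and only if some potential certifies it.*

**Lemma 5.2.** *Let $\mathcal P$ be generic and $o\in\mathcal P\setminus A$. One potential $u$ certifies both $F(A)$ and $F(A+o)$. If these covers differ, their symmetric difference is a simple path starting at $o$. Its edges belong alternately to $F(A)$ and $F(A+o)$, in that order. Its interior vertices have degree one in both covers. The potential is zero at its last vertex and positive at its other vertices.*

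**Lemma 5.3.** *Put $\Delta_v(A)=H(A)-H(A+v)$. For distinct $v,w\notin A$, we have $\Delta_v(A+w)\le\Delta_v(A)$ if their labels agree, and $\Delta_v(A+w)\ge\Delta_v(A)$ otherwise.*

**Lemma 5.4.** *Let $\mathcal P\subset\mathcal D$ and $y\in\mathcal D$. Suppose every ball of radius $\ell$ centered in $\mathcal D\cap B(y,3\ell)$ contains points of $\mathcal P$ with both labels. Then every potential satisfies*
$$u_q\le\max\{\ell,\ |q-y|-2\ell\},\qquad q\in\mathcal P.$$
*If $y\in\mathcal P$, every tight edge at $y$ has length at most $2\ell$.*

**Step 1: a good event.** In this subsection constants depend only on $d$. Put
$$\ell=\lfloor R^{1/C_0}\rfloor,\qquad\epsilon=\ell^{-9d},\qquad\delta=\frac{\epsilon^3}{200\ell^2},$$
where $C_0$ is fixed in Step 5. We choose $\kappa$ last. By making it small, we may assume that $\ell/\Lambda^2$ exceeds any given constant.

From now on $\mathcal P$ is the sample restricted to $B(0,R)$. A *flaw* is either a random point within $\epsilon$ of $\partial\mathcal D$, or a triple $(p,q,r)$ of distinct random points with
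$$\big||p-q|-|p-r|\big|<\epsilon\quad\text{or}\quad\operatorname{dist}\{r,\operatorname{line}(p,q)\}<\epsilon.$$
Let $\mathcal G$ be the event that $\mathcal P$ is generic and the following hold:

- (G1) Every ball of radius $\ell$ centered in $\mathcal D\cap B(0,R)$ contains sample points of both labels.
- (G2) $|\mathcal P|\le R^{d+1}$.
- (G3) No ball of radius $\ell^3$ centered in $B(0,R)$ contains $\ell$ disjoint flaws.

We claim that
$$\mathrm P(\mathcal G^c)\le CR^de^{-\ell}.\tag{5.1}$$
By convexity, a ball of radius $\ell/2$ centered in $\mathcal D$ has $\rho_w$-mass at least $(\ell/2)^d/\Lambda^2\ge\ell$. A union bound over a net handles (G1). Chernoff's bound handles (G2).

For (G3), take a ball of radius $2\ell^3$. Its part of $\mathcal D$ within $\epsilon$ of $\partial\mathcal D$ has volume at most $C\ell^{3d-3}\epsilon$, by convexity. Given $p,q$ in the ball, the same bound holds for the set of $r$ in the ball that complete a flaw. The integral of the intensities over all flaws in the ball is thus at most $C\Lambda^3\ell^{9d-3}\epsilon\le e^{-1}$. So the expected number of $\ell$-tuples of disjoint flaws is at most $e^{-\ell}$. Another net gives (5.1).

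Call $B(0,4\ell)$ the *core* and $\{R-4\ell<|y|\le R\}$ the *rim*. On $\mathcal G$, Lemma 5.4 applies at every $y\in\mathcal D\cap B(0,R-4\ell)$, both to $\mathcal P$ and to any extension from radius $R$.

A *rule* selects a set $A$ and a point $o\notin A$ among the points in the core and rim. It may use only the indices, positions and labels of those points. We require $o$ to be always in the core or always in the rim. The *path* of the rule is the one in Lemma 5.2. A rule may also select nothing, in which case its path is empty.

Fix a rule for Steps 2–5. Inside $\{R/4<|y|<3R/4\}$, on the same side of $\{|y|=R/2\}$ as $o$, take
$$I=\lfloor R/(16\ell^3)\rfloor$$
consecutive spherical shells about the origin, each of width $4\ell^3$. Number them $U_1,\dots,U_I$, moving away from $o$. Moving points within a shell does not change $(A,o)$.

**Step 2: a path that crosses a shell has a cut there.** Let $U$ be one of the shells. Three consecutive vertices $b,z,a$ of the path, in that order, form a *cut in $U$* if:

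- $B(b,5\ell)$ lies in $U$ and contains no flaw;
- $u_b,u_z\ge\epsilon/2$;
- $a$ is not the last vertex.

The potential along the path is unambiguous, because it is zero at the last vertex and all path edges are tight.

Suppose that $\mathcal G$ holds and the path has a vertex beyond $U$. Its edges have length at most $2\ell$, unless both endpoints are in the rim. Let $v$ be its first vertex past the middle sphere of $U$. Then $B(v,\ell^3)\subset U$.

For $h=1,\dots,\ell$, take the first later vertex at distance at least $30\ell h$ from $v$. The balls of radius $10\ell$ about these vertices are disjoint and lie in $B(v,\ell^3)$. By (G3), one of them has no flaw. Call its center $v_0$, and the following vertices $v_1,v_2,\dots$. There are at least five of these, as the path has yet to leave $U$.

Points of this ball are at least $\epsilon$ apart, since otherwise a third point would complete a flaw. Therefore, among $v_0,\dots,v_3$,
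$$u_{v_j}+u_{v_{j+1}}=|v_j-v_{j+1}|\ge\epsilon,\qquad |u_{v_j}-u_{v_{j+2}}|=\big||v_{j+1}-v_j|-|v_{j+1}-v_{j+2}|\big|\ge\epsilon.$$
If $v_0$ or $v_1$ has potential below $\epsilon/2$, the next two vertices consequently have potential at least $\epsilon/2$. So there is a cut with $b\in\{v_0,v_1,v_2\}$.

**Step 3: moving two points ends the path.** Suppose that $\mathcal G$ holds and $(b,z,a)$ is a cut in $U$. Let $m$ be the point of the segment $[b,z]$ with $|m-b|=u_b$ and $|m-z|=u_z$. We claim that
$$|q-m|\ge u_q+4\delta\qquad\text{for all }q\in\mathcal P\setminus\{b,z\}.\tag{5.2}$$

If $|q-m|>3\ell$, this follows from Lemma 5.4 at $y=m$. Otherwise, let $v$ be the one of $b,z$ whose label is opposite to that of $q$. Put $t=u_v\in[\epsilon/2,\ell]$ and $s=|q-v|\le4\ell$. Then $u_q\le s-t$.

Let $q_1$ be the coordinate of $q-v$ in the direction of $m-v$. Since $q\in B(b,5\ell)$, it is at distance at least $\epsilon$ from $\operatorname{line}(b,z)$. Thus $s^2-q_1^2\ge\epsilon^2$, and
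$$|q-m|^2-(s-t)^2=2t(s-q_1)\ge t\epsilon^2/s.$$
It follows that
$$|q-m|-u_q\ge\frac{t\epsilon^2}{2s|q-m|}\ge\frac{\epsilon^3}{48\ell^2},$$
which proves (5.2).

Now move $z$ to $y$ and $a$ to $y'$, keeping their labels, where
$$|y-b|=u_b,\qquad|y-m|\le\delta,\qquad|y'-m|\le\delta.\tag{5.3}$$
Both new points lie in $U$. They also lie in $\mathcal D$, because $b$, $z$, and hence $m$ are at least $\epsilon$ from its boundary. Set
$$u_y=0,\qquad u_{y'}=|y-y'|\le2\delta,$$
and keep all other values of $u$. By (5.2), this is a potential for the new configuration. The edges $by$ and $yy'$ are tight.

Let $G$ be the one of $F(A),F(A+o)$ that contains $za$. Both $z$ and $a$ have degree one in $G$. Let $Q$ be the old path from $o$ to $b$, followed by $by$, and define
$$G_1=(G\setminus\{za\})\cup\{yy'\},\qquad G_2=G_1\triangle Q.$$
The new potential certifies $G_1$ for the same exempt set as $G$.

The path $Q$ alternates with respect to $G_1$, so passing to $G_2$ changes only two degrees. The degree of $y$ becomes two, which is allowed because $u_y=0$. The degree of $o$ becomes its degree in the other original cover. Hence the new potential certifies $G_2$ for the other exempt set.

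If the new configuration is generic, $G_1$ and $G_2$ are therefore its two optimal covers. Its path is $Q$, which ends at $y$. Moreover, $y'$ is the only neighbor of $y$ in $G_1\cap G_2$.

**Step 4: comparing probabilities.** Fix distinct indices $i,j,k$ of random points, and define two events.

- $\mathsf C_{ijk}$: the event $\mathcal G$ holds, and points $k,i,j$ form a cut $(b,z,a)$ in $U$.
- $\mathsf E_{ijk}$: $\mathcal P$ is generic, the path ends in $U$ with the edge from $k$ to $i$, and $j$ is the only neighbor of $i$ in $F(A)\cap F(A+o)$.

The events $\mathsf E_{ijk}$ are disjoint. We show that
$$\mathrm P(\mathsf C_{ijk})\le\Theta\,\mathrm P(\mathsf E_{ijk}),\qquad\Theta=\ell^{C_1},\tag{5.4}$$
with $C_1$ not depending on $C_0$.

Condition on all labels and on all positions except those of $i$ and $j$. Let $\mathcal C,\mathcal E\subset\mathcal D^2$ be the sets of positions that produce the two events. Add to $\mathcal E$ the positions that make $\mathcal P$ nongeneric; almost surely they form a null set.

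For $t>0$, measure the slice $\{(y,y')\in\mathcal E:|y-b|=t\}$ by surface measure in $y$ and Lebesgue measure in $y'$. Since $\delta\le u_b$, the set (5.3) has measure at least $c_0\delta^{2d-1}$ for a constant $c_0$. Let $T$ be the set of $t$ whose slice has at least this measure. Step 3 shows that $u_b\in T$ whenever $(z,a)\in\mathcal C$. Polar coordinates give
$$\operatorname{Leb}(\mathcal E)\ge c_0\delta^{2d-1}\operatorname{Leb}(T).\tag{5.5}$$

Next fix $a$, and let $z$ vary subject to $(z,a)\in\mathcal C$. The labels of $z$ and $o$ determine which cover contains $za$. Removing $za$ from that cover leaves the optimal cover of $\mathcal P\setminus\{z\}$ with $a$ additionally exempt. Removing $bz$ from the other cover does the same with $b$ additionally exempt. Neither result depends on $z$. Hence the part of the path from $a$ onward does not depend on $z$, and neither does $u_a$. Tightness gives
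$$\phi(z):=|z-b|-|z-a|=u_b-u_a\in T-u_a.$$

Consider a line parallel to $a-b$, at distance $h$ from $\operatorname{line}(a,b)$. Let $s$ be the coordinate of $z-b$ in the direction of $a-b$. Along this line,
$$\frac{\partial\phi}{\partial s}=\int_{s-|a-b|}^{s}\frac{h^2}{(r^2+h^2)^{3/2}}\,dr.$$
So $\phi$ is increasing. At a cut we have $h,|a-b|\ge\epsilon$ and $|z-a|,|z-b|\le2\ell$, so the derivative is at least $\epsilon^3/(2\ell)^3$. Integrating along these lines, then over the lines and over $a\in B(b,4\ell)$, yields
$$\operatorname{Leb}(\mathcal C)\le C\ell^{2d+2}\epsilon^{-3}\operatorname{Leb}(T).\tag{5.6}$$
The conditional density of the two positions varies over $\mathcal D^2$ by a factor of at most $\Lambda^4$. So (5.5) and (5.6) imply (5.4).

**Step 5: paths are short.** Let $q_s$ be the probability that the path has a vertex beyond $U_s$. Let $t_s$ be the probability that it ends beyond $U_s$, and $t_0$ the probability that it ends in or beyond $U_1$. By Step 2 and (5.4), summed over $i,j,k$,
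$$t_s\le q_s\le\Theta(t_{s-1}-t_s)+\mathrm P(\mathcal G^c).$$
By induction,
$$t_s\le\Big(\frac{\Theta}{\Theta+1}\Big)^s+\mathrm P(\mathcal G^c).$$
Take $C_0=C_1+5$, so that $I-1\ge\ell(\Theta+1)$. Since $q_I\le\Theta t_{I-1}+\mathrm P(\mathcal G^c)$, we obtain
$$\mathrm P\big(\text{the path has vertices on both sides of }\{|y|=R/2\}\big)\le R^Ce^{-\ell}.\tag{5.7}$$

**Step 6: arbitrary extensions.** Let $P_w$ be the set of rim points with label $w$. Form a chain of sets $A_t$ from $P_0$ to $P_1$ by deleting the points of $P_0$ and then adding those of $P_1$, one at a time in order of index.

Consider all pairs $(A_t\cup J,o)$, where $J$ consists of at most two core points and $o$ is a further core or rim point. Specify $J$ and $o$ by the ranks of their indices within the core or rim. On (G2), at most $R^C$ rules produce all these pairs. By (5.1) and (5.7), with probability at least $1-R^Ce^{-\ell}$, the event $\mathcal G$ holds and each of these paths stays on its own side of $\{|y|=R/2\}$. We work on this event.

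Paths from the rim avoid the inner ball $\{|y|<R/2\}$. So, for each $J$, the edges of $F(A_t\cup J)$ that meet this ball do not depend on $t$.

Now let $|J|\le1$, and let $v\notin J$ be a core point. The covers $F(A_t\cup J)$ and $F((A_t\cup J)+v)$ differ only inside the inner ball. Therefore $\Delta_v(A_t\cup J)$ does not depend on $t$. By Lemma 5.3, for every $A\subset P_0\cup P_1$, the number $\Delta_v(A\cup J)$ lies between $\Delta_v(P_0\cup J)$ and $\Delta_v(P_1\cup J)$. Thus it does not depend on $A$.

By uniqueness, an edge $vw$ in the core belongs to $F(A)$ exactly when $H(A)=|v-w|+H(A+v+w)$. This is the condition
$$|v-w|=\Delta_v(A)+\Delta_w(A+v).$$
So the edges of $F(A)$ in the core are the same for all $A\subset P_0\cup P_1$.

Finally, let $F^*$ be an optimal cover of any extension from radius $R$. Let $A$ consist of the points of $\mathcal P$ that $F^*$ joins to points outside $\mathcal P$. By Lemma 5.4, $A$ lies in the rim and the star containing the origin lies in the core. The edges of $F^*$ within $\mathcal P$ must form $F(A)$, since otherwise replacing them would shorten $F^*$. Hence the origin is settled within $R$.

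For $\kappa$ small enough, $R^Ce^{-\ell}\le\exp(-R^\kappa)$ whenever $R\ge2^{1/\kappa}$. This completes the proof. ∎

### 5.2 Proof of Theorem 4.2

**Step 1.** Take uniform samples of unit intensity on growing cubes centered at the origin, labeled as in $\Pi_p$. On each fixed ball $B(0,R')$ they converge to $\Pi_p$ in total variation. For large $R$, Theorem 4.1 therefore shows that the origin's set in $\Pi_p\cap B(0,r)$ is constant over $r\in[R,R']$ with probability at least $1-\exp(-R^\kappa)$.

Letting $R'\to\infty$ and then $R\to\infty$ gives $S_p$. It also gives $\mathrm P\{S_p\not\subset B(0,R)\}\le\exp(-R^\kappa)$, so all moments of $|S_p|$ are finite. This proves (i).

The next lemma follows from (i) and Theorem 4.1, and is proved in Section 6.

**Lemma 5.5.** *Let Assumptions 3.1–3.3 hold, and put $\chi_i=|S_i|+n^{1/d}\operatorname{diam}(S_i)$.*

*(i) For every $q\ge1$, $\mathrm E[\chi_i^q\mid X_i,W_i]$ is bounded uniformly in $n$, $X_i$ and $W_i$.*

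*(ii) Let $g_i$ be a function, possibly depending on $n$, of $(X_i,W_i)$ and the covariates and labels in $S_i$. If $|g_i|\le C\chi_i^q$, then $\mathrm{Var}(n^{-1}\sum_ig_i)\le Cn^{-1}(\log n)^C$.*

*(iii) For almost every $x\in\mathcal X$, the law of $(K(1),|S_1|)$ given $(X_1,W_1)=(x,w)$ converges in total variation to that of $(K_p,|S_p|)$, where $p=\mathrm P(W=w\mid X=x)$.*

**Step 2.** When both arms are present, $\sum_iW_i\{1+K(i)\}=n$. Apply Lemma 5.5 with $X$ uniform on a cube and $e\equiv p$. This gives $\mathrm E(1+K_p)=1/p$. By Jensen's inequality, it remains to show that $K_p$ is not constant.

Fix $k\ge1$. With positive probability, both of the following hold:

- Besides the origin, $B(0,10)$ contains exactly $k$ points, all in $B(0,1)$ and all with the opposite label.
- Every unit ball centered on $\{|y|=12\}$ contains both labels.

Then, in $\Pi_p\cap B(0,R)$ with $R\ge13$, any potential has $u_v\le1$ for $|v|\le1$, and $u_q\le\big||q|-12\big|+1$ for $|q|>10$. No edge between such points is tight, so $K_p=k$. ∎

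### 5.3 Proof of Theorem 3.1

**Step 1: part (i).** Put
$$V^E=\frac1n\sum_{i=1}^n\{1+K(i)\}^2\sigma^2_{W_i}(X_i).$$
Lemma 5.5(i), (iii) and dominated convergence give $\mathrm EV^E\to v:=\sigma_d^2-\mathrm{Var}\{\tau(X)\}$. Lemma 5.5(ii) then gives $V^E\to v$ in probability.

Condition on all covariates and labels. After multiplication by $\sqrt n$, the second term of (2.1) is a sum of independent centered variables with total variance $V^E$. Their fourth moments sum to at most $Cn^{-2}\sum_i\chi_i^4=O_{\mathrm P}(n^{-1})$. By Lyapunov's theorem, the conditional characteristic function converges in probability to $\exp(-vt^2/2)$.

The first term of (2.1) is a function of the covariates and obeys the ordinary CLT. Taking the expectation of the joint characteristic function gives the limit $\mathcal N(0,\sigma_d^2)$.

Finally, $n^{1/d}|\beta_i|\le C\chi_i$. So Lemma 5.5(ii) gives $\mathrm{Var}(B_n)\le Cn^{-1-2/d}(\log n)^C=o(n^{-1})$.

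**Step 2: part (ii).** Let $L=n^{1/d}$. Condition on $(X_1,W_1)=(x,w)$, and write $\mathrm E_x$ and $\|\cdot\|_2$ for the conditional mean and $L^2$ norm. Put
$$\xi=\frac{L}{|\mathcal J(1)|}\sum_{j\in\mathcal J(1)}(X_j-x).$$
Taylor's formula and Lemma 5.5(i) give
$$|\mathrm E_x\beta_1|\le CL^{-1}|\mathrm E_x\xi|+CL^{-2}.\tag{5.8}$$

Suppose $B(x,r/L)\subset\mathcal X$. Let $g$ be a bounded function of the units in this ball that changes sign when they are reflected through $x$. Let $P$ be the law of the other $n-1$ units, and $P'$ their law after those in the ball are reflected. The densities $fe$ and $f(1-e)$ are Lipschitz and bounded below, so
$$\int\big(\sqrt{dP}-\sqrt{dP'}\big)^2\le Cn(r/L)^{d+2}.$$
Under $P'$, the function $g$ has the opposite mean and the same second moment. The Cauchy–Schwarz inequality gives
$$|\mathrm E_xg|=\frac12\Big|\int g\,(dP-dP')\Big|\le CL^{-1}r^{1+d/2}\|g\|_2.\tag{5.9}$$

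Let $\xi_r$ be $\xi$ computed from the optimal full matching of the units in $B(x,r/L)$. Both $\xi_r$ and $\xi$ are taken to be zero if a label is missing. Then $|\xi_r|\le r$, and uniqueness shows that $\xi_r$ almost surely changes sign under reflection. Write $\xi$ as the finite sum $\sum_{k\ge0}g_k$, with $g_0=\xi_1$ and $g_k=\xi_{2^k}-\xi_{2^{k-1}}$. By Theorem 4.1,
$$\|g_k\|_2\le C2^k\exp(-c2^{k\kappa}).$$

Use (5.9) when $2^k\le L\operatorname{dist}(x,\partial\mathcal X)$, and $|\mathrm E_xg_k|\le\|g_k\|_2$ otherwise. Summing over $k$,
$$|\mathrm E_x\xi|\le CL^{-1}+C\{1+L\operatorname{dist}(x,\partial\mathcal X)\}^{-2}.$$
The points of $\mathcal X$ within $t$ of its boundary have volume at most $Ct$. So the right side integrates to $O(L^{-1})$, and (5.8) gives $|\mathrm EB_n|\le CL^{-2}$.

**Step 3: part (iii).** We make treatment rare, so that a control is usually matched to its nearest treated unit, and compare with the bias of NN matching.

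Let $\mathcal X=[0,1]^d$. Take a smooth nonconstant probability density $\rho:\mathcal X\to[1/2,2]$ that equals one near the boundary. For a large constant $\lambda$, let
$$f=\frac{\rho+\lambda}{1+\lambda},\qquad e=\frac{\rho}{\rho+\lambda},\qquad\mu_0=0,\qquad\mu_1=\rho-1,$$
with independent standard normal errors. Assumptions 3.1–3.5 hold. In this step, $L=\{n/(1+\lambda)\}^{1/d}$ and $\mathrm E_x$ conditions on $(X_1,W_1)=(x,0)$. Then
$$\mathrm EB_n=\frac{\lambda}{1+\lambda}\int_{\mathcal X}\mathrm E_x\beta_1\,dx.$$

After rescaling by $L$, the treated and control intensities are $(1-1/n)\rho$ and $(1-1/n)\lambda$. Theorem 4.1 applies with $\Lambda=\lambda$. Fix a compact neighborhood $\mathcal K$ of the support of $\mu_1$ in the interior of $\mathcal X$. By that theorem, points $x\notin\mathcal K$ contribute $o(L^{-2})$ to the integral.

For $x\in\mathcal K$, let $*$ be the nearest treated unit and put $\xi^*=L(X_*-x)$. The density of $\xi^*$ at $y$ is $\rho(x+y/L)$ times a radial function. This function converges to $\exp\{-\rho(x)\operatorname{vol}B(0,|y|)\}$ and is at most $C\exp(-c|y|^d)$ on the support of $\xi^*$. Taylor expansion, as in Abadie and Imbens (2006), gives
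$$L^2\,\mathrm E_x\{\mu_1(X_*)-\mu_1(x)\}\to c_d\,\rho(x)^{-2/d}\Big\{\frac{|\nabla\rho(x)|^2}{\rho(x)}+\frac12\operatorname{tr}\nabla^2\rho(x)\Big\}$$
uniformly on $\mathcal K$, with $c_d>0$. By integration by parts, the limit has integral
$$b_*:=c_d\Big(1+\frac1d\Big)\int\rho^{-1-2/d}|\nabla\rho|^2>0,$$
which does not depend on $\lambda$. It is therefore enough to prove
$$\lim_{\lambda\to\infty}\limsup_{n\to\infty}\ \sup_{x\in\mathcal K}L^2\big|\mathrm E_x\{\beta_1-\mu_1(X_*)+\mu_1(x)\}\big|=0.\tag{5.10}$$

Let $\mathcal J_r$ be $\mathcal J(1)$ computed from the units in $B(x,r/L)$. Let $\pi_r$ be the conditional probability that the sets $\mathcal J_{r'}$, $r'\ge r$, are not all equal and nonempty. Put $r_k=2^k\lceil\log\lambda\rceil^3$.

**Lemma 5.6.** *Fix $q>0$. For all large $\lambda$, all $n\ge n_0(\lambda)$ and all $x\in\mathcal K$, we have $\pi_{r_0}\le\lambda^{-q}$. Moreover, with conditional probability at least $1-\lambda^{-1/3}$, $\mathcal J_r=\{*\}$ for every $r\ge r_0$.*

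Theorem 4.1 gives $\pi_r\le\exp(-r^\kappa)$ for $\lambda^{1/\kappa}\le r\le L\sqrt d$. For smaller $r\ge r_0$, use Lemma 5.6 with $q$ large. Together these bounds show that
$$\Sigma:=r_0^{2+d/2}\lambda^{-1/6}+\sum_{k\ge1:\ r_{k-1}\le L\sqrt d}r_k^{2+d/2}\,\pi_{r_{k-1}}^{1/2}$$
tends to zero as $\lambda\to\infty$, uniformly in $x\in\mathcal K$ and $n\ge n_0(\lambda)$.

Decompose $\xi-\xi^*$ over the radii $r_k$, as in Step 2. The initial term has norm at most $2r_0\lambda^{-1/6}$, and the $k$th has norm at most $4r_k\pi_{r_{k-1}}^{1/2}$. Reflection preserves the control density, so (5.9) holds with the present $L$ and a constant independent of $\lambda$. Balls that leave $\mathcal X$ contribute $o(L^{-1})$ as $n\to\infty$. Hence
$$L|\mathrm E_x(\xi-\xi^*)|\le C\Sigma+o(1).$$
This controls the first-order Taylor term in (5.10). The remainder vanishes when $\mathcal J(1)=\{*\}$, so its contribution is at most
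$$C\,\mathrm E_x\Big[\max_{j\in\mathcal J(1)}|L(X_j-x)|^2\,1\{\mathcal J(1)\ne\{*\}\}\Big]\le C\Sigma.$$
This proves (5.10). Fixing $\lambda$ large gives $\liminf n^{2/d}\mathrm EB_n>0$. The remaining claims follow from part (i). ∎

### 5.4 Proof of Theorem 3.2

By Lemma 5.5(i), $\max_S\operatorname{diam}(S)=o_{\mathrm P}(1)$, and $n^{-1}\sum_S|S|^q=O_{\mathrm P}(1)$ for every $q$. Let $x_S$ be the covariate of the first member of $S$. Let $\varepsilon_S$ be the treated mean residual minus the control mean residual in $S$.

**Step 1.** Uniformly in $S$,
$$D_S-\hat\tau=\tau(x_S)-\tau+\varepsilon_S+o_{\mathrm P}(1).$$
Given the covariates and labels, the $\varepsilon_S$ are independent and centered, with bounded fourth moments. The conditional mean of $n^{-1}\sum_S|S|^2\varepsilon_S^2$ is exactly $V^E$. Chebyshev's inequality gives
$$\hat V=V^E+\frac1n\sum_{i=1}^n|S_i|\{\tau(X_i)-\tau\}^2+o_{\mathrm P}(1).$$
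By Lemma 5.5, the average converges in probability to $\mathrm E[\nu(e(X),d)\{\tau(X)-\tau\}^2]$. With (3.2), this proves (i).

**Step 2.** Under the null, $\mu_0=\mu_1$, $\sigma_0^2=\sigma_1^2$, and $V^E\to\sigma_d^2$ in probability. Let $t_S$ and $c_S$ be the numbers of treated and control units in $S$, and let $s_S^2$ be the sample variance of its outcomes. Under permutation, $\sqrt n\,\hat\tau$ is a sum of independent centered terms with total variance
$$\frac1n\sum_S|S|^2(t_S^{-1}+c_S^{-1})s_S^2.$$
Given the covariates and labels, $s_S^2$ has mean $\sigma_0^2(x_S)+O(\operatorname{diam}S)$ and bounded variance. So this total is $V^E+o_{\mathrm P}(1)$. The fourth moments of the terms sum to at most
$$Cn^{-2}\sum_S|S|^4\sum_{i\in S}Y_i^4=O_{\mathrm P}(n^{-1}).$$
By Lyapunov's theorem, the permutation law converges in probability to $\mathcal N(0,\sigma_d^2)$. Since $\sigma_d^2>0$, comparison with (3.2) proves (ii). ∎

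## 6 Proofs of the remaining results

### 6.1 Proof of Lemma 5.1

(i) The difference between the lengths of two distinct edge sets is a signed sum of distances. Choose an edge $vw$ occurring in it, with $v$ random, and fix all other points. As a function of $v$, the sum is continuous, and it is real analytic off a finite set. The complement of that set is connected because $d\ge2$. The sum is not differentiable at $w$, so it is not identically zero. Its zero set is therefore null.

(ii) We use two standard facts (Schrijver, 2003). The incidence matrix of a bipartite graph is totally unimodular, and remains so after a unit column is appended. For a totally unimodular matrix $M$ and an integer vector $b$, the program $\min\{c^\top x:Mx\ge b,\ x\ge0\}$ has an integer minimizer whenever its value is finite.

Take the incidence matrix, the edge lengths as costs, and $b_v=1\{v\notin A\}$. An integer minimizer uses each edge at most once, so the value is $H(A)$. The dual feasible vectors are the potentials. Strong duality and complementary slackness give the claims. ∎

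### 6.2 Proof of Lemma 5.2

In the program for $H(A)$, append a variable that covers only $o$, at cost $H(A)-H(A+o)\ge0$. By integrality the value is still $H(A)$. It is attained both by $F(A)$ and by $F(A+o)$ together with the new variable. Any dual optimum $u$ is complementary to both solutions, so it certifies both covers.

On a cycle of tight edges, the odd and even edges have equal total length. The same holds on a tight path joining two zeros of $u$. Genericity excludes both. So the tight edges form a forest with at most one zero in each component.

A point $v\ne o$ with $u_v>0$ has degree $1\{v\notin A\}$ in both covers. In their symmetric difference it therefore has either no edge or one edge from each cover. Every leaf of the symmetric difference is thus $o$ or a zero of $u$.

A nontrivial tree has at least two leaves. Hence a nonempty symmetric difference is a single path from $o$ to a zero, and it contains no other zero. In particular $u_o>0$, so $o$ has no edge in $F(A+o)$. The first edge therefore belongs to $F(A)$. ∎

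### 6.3 Proof of Lemma 5.3

This is the complements and substitutes property of Shapley (1962), adapted to covers. Given potentials $u,u'$, let $u^+$ be their maximum at points with the label of $v$, and their minimum elsewhere. Put $u^-=u+u'-u^+$. Both $u^+$ and $u^-$ are potentials. Let $\Xi$ be the sum of $u+u'$ over the points outside $A+v+w$.

If the labels agree, take $u$ dual optimal for $A+v$, and $u'$ for $A+w$. Then
$$H(A+v)+H(A+w)=\Xi+u_w+u'_v\le\Xi+u^+_w+u^+_v\le H(A)+H(A+v+w).$$
If they differ, take $u$ dual optimal for $A$, and $u'$ for $A+v+w$. Then
$$H(A)+H(A+v+w)=\Xi+u_v+u_w\le\Xi+u^+_v+u^-_w\le H(A+w)+H(A+v).$$
Rearranging gives the two inequalities. ∎

### 6.4 Proof of Lemma 5.4

The value $u_q$ is at most the distance from $q$ to any point of the opposite label. If $|q-y|\le3\ell$, there is such a point within $\ell$ of $q$. Otherwise, there is one within $\ell$ of the point of the segment $[y,q]$ at distance $3\ell$ from $y$. This gives $u_q\le|q-y|-2\ell$.

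If $y\in\mathcal P$, then $u_y+u_q\le\max\{2\ell,\ |q-y|-\ell\}$. So a tight edge $yq$ has length at most $2\ell$. ∎

### 6.5 Proof of Lemma 5.5

Given $(X_i,W_i)$, the map $y\mapsto n^{1/d}(y-X_i)$ puts the sample in the setting of Section 4, with $\Lambda$ independent of $n$ and $X_i$. All radii below are on this scale.

(i) If unit $i$ is settled within $R$, then $S_i$ lies in the ball of that radius. Theorem 4.1 and Chernoff's bound give
$$\mathrm P(\chi_i>CR^d\mid X_i,W_i)\le C\exp(-R^\kappa),\qquad1\le R\le\operatorname{diam}(\mathcal D).$$
For larger $R$ the event is empty if $C$ is large enough. The moment bounds follow.

(ii) Resample one unit, and put $r=(\log n)^{2/\kappa}$. Except with probability smaller than every power of $1/n$, every unit in both samples is settled within $r$ and has at most $Cr^d$ units within distance $r$. On this event, only units within $r$ of the old or new position can change their sets. So $\sum_ig_i$ changes by at most $C(\log n)^C$. Off the event, the change is bounded by a polynomial in $n$. The Efron–Stein inequality gives the claim.

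(iii) Let $x$ be an interior Lebesgue point of $fe$ and $f(1-e)$. The rescaled intensities converge to constants in $L^1$ on every fixed ball. On each such ball, the sample therefore converges in total variation to a dilation of $\Pi_p$. Dilation does not change an optimal full matching. By Theorems 4.1 and 4.2(i), restriction to radius $R$ changes either matched set with probability tending to zero as $R\to\infty$, uniformly for large $n$. Let $n\to\infty$ and then $R\to\infty$. ∎

### 6.6 Proof of Lemma 5.6

Rescale by $L$ about $x$. In this proof, put $\ell=\lceil\log\lambda\rceil$ and $\theta=\lambda^{-1/(2d)}$. A *close pair* consists of two treated units in $B(0,\ell^3)$ at distance at most $2\theta$. The integral of the intensities over close pairs is at most $C\ell^{3d}\lambda^{-1/2}\le\lambda^{-2/5}$.

Except with probability smaller than every power of $1/\lambda$, the following hold:

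- (a) Every ball of radius $\ell$ centered in $B(0,\ell^3)$ contains both labels.
- (b) The ball $B(0,\ell^3)$ contains at most $\ell^{3d+1}$ treated units, and each of them has more than $\ell^{3d+1}$ controls within distance $\theta$.
- (c) There are no $\ell$ disjoint close pairs.

Statements (a) and (b) follow from Chernoff and union bounds, since $d\ge2$ and $\lambda\theta^d=\sqrt\lambda$. Statement (c) fails with probability at most $\lambda^{-2\ell/5}$.

Assume (a)–(c). Let $F$ be the optimal cover of the units in $B(0,r)$, where $r\ge\ell^3$, and let $u$ certify it. Let $Z$ be the set of treated units in $B(0,\ell^3-5\ell)$ that belong to no close pair.

We claim that $u=0$ on $Z$. Suppose that $v\in Z$ has $u_v>0$. Each control $w$ within $\theta$ of $v$ has $v$ as its nearest treated unit. If $wv'\in F$, then
$$|w-v'|-u_{v'}=u_w\le|w-v|-u_v,$$
so $u_{v'}>0$ and $v'$ has degree one. By Lemma 5.4, $v'\in B(0,\ell^3)$. These controls thus have distinct treated partners in that ball, which contradicts (b). The claim follows, and hence $F=F(Z)$.

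Among the units of $B(0,\ell^3)$ outside $Z$, link those of opposite labels at distance at most $2\ell$. Let $\Gamma$ be the component of the origin. Then $\Gamma\subset B(0,20\ell^2)$. Otherwise it would contain treated units with norms in each interval $[10\ell j,10\ell j+4\ell]$, $1\le j\le\ell$, and these would give $\ell$ disjoint close pairs.

By Lemma 5.4, the edges of $F$ that meet $\Gamma$ lie within $\Gamma\cup Z$. Since $F=F(Z)$, they form the shortest edge set within $\Gamma\cup Z$ that covers $\Gamma$. This set does not depend on $r$, which proves the bound on $\pi_{r_0}$.

If there is no close pair at all, then $\Gamma$ is the origin alone and $\mathcal J_r=\{*\}$. A close pair exists with probability at most $\lambda^{-2/5}$, so the second claim follows. ∎
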